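# Discrete time crystals of every rational order and any waveform in Floquet-driven Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Driven Rydberg gases have shown discrete time crystals (DTCs) of integer order up to 14 and of a few fractional orders. Simulations of a three-level model give similar responses, but it has remained unknown which orders this model can support. We prove that it supports every rational order $n=p/q\ge2$. For an open set of fixed gas and drive parameters, a single scan of the laser detuning contains all of these $n$-DTCs, each with an almost pure spectral line. The same scan contains every periodic waveform, within a preset tolerance. Each order also occurs as a pulse train whose detuning window is at least $C^{-q}n^{-3}$ wide. For $N$ uniformly interacting atoms, the exact master equation sustains this pulse train for $\exp[N/(C^qn^5)]$ periods. The proofs apply at strong driving and strong damping and use no numerical input.**

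## INTRODUCTION

A time crystal spontaneously breaks time translation symmetry [1]. In the discrete case, a system driven with period $T$ responds rigidly with a longer period $nT$ [2]. Higher-order and fractional responses have been predicted for bouncing condensates [3], clock models [4] and long-range spin chains [5,6]. Pizzi, Knolle and Nunnenkamp found many fractional plateaus numerically and asked which fractions are allowed [5]. Time crystals that survive arbitrary perturbations have also been constructed, using dynamics engineered from error-correcting automata [7].

Rydberg gases raise the same question for a model with only a few parameters. Period doubling was predicted in Ref. [8], and a gas with two Rydberg sublevels was found to oscillate spontaneously [9]. Liu *et al.* [10] then applied a square-wave level shift. They observed integer orders up to 14 and the fractions $11/2$, $125/29$ and $100/29$, and supported the observations with mean-field simulations. Recent work reports frequency combs and Moiré patterns in Rydberg vapors [11], and numerical staircases in coupled time crystals [12]. To our knowledge, these studies give finitely many orders, with no proved bound on how stability depends on the order. General error estimates for infinite-range open systems control the mean-field approximation for times of order $\ln N$ [13].

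In this work, we prove that the model of Ref. [10], with its original square-wave drive, has DTCs of every rational order $n\ge2$. One gas suffices, and the laser detuning alone selects the order and even the waveform. We also prove lower bounds on the stability windows and on the $N$-atom lifetimes. For integer orders, the window and the lifetime exponent decrease only as powers of $n$.

## RESULTS

### Physical model and driving regime

Each atom has a ground state $|g\rangle$ and two Rydberg states $|R_1\rangle,|R_2\rangle$. Let $\Pi$ be the projector onto the Rydberg states. As in the calculations of Ref. [10], the interaction is uniform:

$$
\begin{aligned}
H_N(t)&=\sum_i h_i(t)+\frac VN\sum_{i<j}\Pi_i\Pi_j,\\
h(t)&=\frac\Omega2\sum_{k=1,2}\big(|g\rangle\langle R_k|+\mathrm{h.c.}\big)-\Delta(t)\Pi-\delta|R_2\rangle\langle R_2|.
\end{aligned}\tag{1}
$$

Every atom decays through the jump operators $\sqrt\gamma\,|g\rangle\langle R_k|$. The detuning $\Delta(t)$ equals $\Delta+\Delta_0$ in the first half of each period and $\Delta$ in the second half. With the Rydberg population $\nu=\mathrm{tr}(\Pi\rho)$, the mean-field equation is

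$$
\dot\rho=-i[h(t)+V\nu\Pi,\rho]+\gamma\Big(\nu|g\rangle\langle g|-\tfrac12\{\Pi,\rho\}\Big).\tag{2}
$$

Fix any $\gamma>0$, any $\delta$, either sign of $V$, and a tolerance $0<\eta\le1/10$. Put $b=400/\eta^2$ and choose, in this order:

1. a large $T$ with $\delta T\in4\pi\mathbb Z$;
2. the interaction $V$ such that $V^2e^{-\gamma T}/(4\gamma^2)=b$;
3. a large $\Omega$ with $\Omega T/\sqrt2\in\pi/2+4\pi\mathbb Z$;
4. a large $\Delta_0$ with $\Delta_0T\in4\pi\mathbb Z$.

"Large" means large enough for Lemma 1 in Methods. That lemma persists under small changes of all the parameters, so the arithmetic conditions need not hold exactly.

These parameters now stay fixed. The constants $c,C>0$ may depend on them and on $\eta$, but never on the order, the waveform or $N$.

We scan $\Delta$ over $[\Delta_*-2\pi/T,\Delta_*]$, where $\Delta_*$ is any solution of

$$
\frac{\Delta_*T}{2}\equiv\frac\pi2+\frac V{2\gamma}\big(1-e^{-\gamma T/2}\big)-b\pmod{2\pi}.
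$$

The stroboscopic signal is the rescaled population

$$
S_j=\frac{1/2-\nu(jT)}{A},\qquad A=\frac{V e^{-\gamma T}}{4\gamma}.\tag{3}
$$

In the first half period the laser is far from resonance, and the interaction turns population into optical phase. In the second half, a strong pulse turns phase back into population. Decay erases almost all other information. The Floquet map is therefore close to

$$
f(x)=a+b(1-\cos x),\qquad a=(\Delta_*-\Delta)T/2\in[0,\pi],\tag{4}
$$

and the signal is close to $\cos x$.

We use a strong notion of rigidity. A *perturbation of size $\kappa$* changes the one-atom Lindblad generator and the pair interaction $V\,\Pi\otimes\Pi$ by at most $\kappa$ in norm. It is the same for all atoms and may have any piecewise continuous time dependence. Examples are detuning shifts, laser noise, dephasing and unequal sublevel couplings.

A $p$-periodic sequence $s_j$ is *realized with margin $\kappa$* if Eq. (2) has a $pT$-periodic density-matrix solution whose initial state has a neighborhood $\mathcal U$ with two properties:

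- Under every perturbation of size $\kappa$, all solutions starting in $\mathcal U$ satisfy $|S_j-s_j|\le\eta$ for all $j\ge0$.
- If the perturbation is $T$-periodic, these solutions converge exponentially to a single $pT$-periodic orbit.

In particular, the response persists over a detuning window of width proportional to $\kappa$.

### Higher-order and fractional DTCs

**Theorem 1.** *Let $p\ge2$, and let $s_j\in[-1,1]$ be any $p$-periodic sequence with $s_0=1$. Then $s$ is realized with margin $C^{-p}$ at a detuning in the scan that satisfies $|a-\arccos s_1|\le\eta$.*

Every nonconstant periodic sequence has this form after a change of offset, scale and time origin. Taking $s_j=\cos(2\pi j/n)$ gives all the rational orders.

**Corollary.** *For every rational $n=p/q\ge2$ in lowest terms, the scan contains a stable $n$-DTC within $2\eta/T$ of*

$$
\Delta=\Delta_*-\frac{4\pi}{nT}.\tag{5}
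$$

*Its minimal period is $pT$. The Fourier lines at $\pm1/(nT)$ carry a fraction at least $1-3\eta^2$ of the nonconstant stroboscopic power.*

Indeed, the cosine has mean square at least $1/2$, and the error has mean square at most $\eta^2$. By Parseval's identity, the fraction of power outside these lines is at most $\eta^2/(2^{-1/2}-\eta)^2\le3\eta^2$. A nonzero line at $q/(pT)$ forces the minimal period to be $pT$.

Choosing instead $s_1,\dots,s_{p-1}$ from a grid of spacing $3\eta$ gives at least $\lfloor2/(3\eta)\rfloor^{p-1}/p$ different stable responses of period dividing $p$. All of them lie in the same scan.

### DTCs with wide stability windows

The margin in Theorem 1 is exponentially small in $p$. A special waveform does much better. The *pulse train of order $n$* has $s_j=-1$ at the times $j=\lfloor kn\rfloor$, $k\in\mathbb Z$, and $s_j=1$ at all other times. For $n=p/q$ in lowest terms, it has minimal period $p$ and $q$ pulses per cycle, spaced as evenly as possible.

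**Theorem 2.** *For every rational $n=p/q\ge2$, the pulse train of order $n$ is realized in the scan with margin $C^{-q}n^{-3}$.*

Integer DTCs of arbitrarily high order thus have windows of width at least $c/n^3$.

### Lifetime at finite atom number

In the exact $N$-atom dynamics, define $S_j$ by Eq. (3) with $\nu$ the expected Rydberg population per atom.

**Theorem 3.** *Set $N_*=C^p$ for the responses of Theorem 1, and $N_*=C^qn^5$ for those of Theorem 2. Let $N\ge N_*\ln N_*$, and start from $\rho^{\otimes N}$ with a density matrix $\rho\in\mathcal U$. Under any perturbation within the stated margin, the exact master equation gives*

$$
|S_j-s_j|\le\eta\qquad\text{for all }0\le j\le e^{N/N_*}.\tag{6}
$$

Translating an orbit of minimal period $pT$ by multiples of $T$ gives $p$ distinct long-lived states. These break the time translation symmetry of the drive as $N\to\infty$.

## DISCUSSION

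The three-level Rydberg model has no largest DTC order and no forbidden fraction above 2. This answers, for the Rydberg model, the question that Ref. [5] raised for a closed spin chain. The finite list of Ref. [10] extends to all rational orders and all waveforms, with lower bounds on rigidity and lifetime.

Several ingredients come from nonlinear dynamics. Reducing a damped optical map to one dimension goes back to work on the Ikeda map [14]. Prescribing an itinerary in a strongly expanding map is the idea of the anti-integrable limit [15], and our fixed-point argument is a form of covering relation [16]. Stable windows of all periods accompany the formation of dissipative horseshoes [17]. The pulse trains use type-I intermittency, whose inverse-cube window scaling is known for one-dimensional maps [18]. The lifetime proof combines exponential Lyapunov functions [19] with the representation of quantum states by measurement probabilities [20]. What we add is the realization of every order and waveform in Eq. (2), with bounds that hold for all orders in one gas and carry over to the $N$-atom system.

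The results have limits. Our sufficient conditions are asymptotic and far from optimized, and the amplitude $|A|$ is small. They do not cover the parameters of Ref. [10], and we do not claim that the observed DTCs arise by this mechanism. The initial state must lie near the chosen orbit. The interaction is uniform, so spatially resolved van der Waals interactions remain to be treated.

## METHODS

### Reduction of the Floquet map

Let $\Phi$ be the one-period map of Eq. (2) on Hermitian matrices of unit trace. For a given function $\nu(t)$, Eq. (2) is a linear Lindblad equation. The trace norm therefore cannot grow, and $\Phi$ is globally defined and smooth. Put $\varepsilon=10^{-4}/b$.

**Lemma 1.** *There are affine coordinates $u=(x,y)\in\mathbb R\times\mathbb R^7$, with linear part independent of $\Delta$, and a compact convex set $\mathcal Y\subset\{|y|\le\varepsilon\}$ with the following properties. For $a\in[0,\pi]$ and $u\in[-b,3b]\times\mathcal Y$:*

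*(i) $\Phi=(F,G)=(f(x),0)+E(u)$, where $|E|\le\varepsilon$, $\|DE\|\le\varepsilon$ and $G(u)\in\mathcal Y$.*

*(ii) The signal at $\Phi(u)$ differs from $\cos x$ by at most $\eta/8$.*

*(iii) Every periodic orbit in this set consists of density matrices.*

*Proof.* We use first-order averaging [21]. If a smooth vector field depends periodically on $\lambda t$, its flow over a fixed time converges to the averaged flow as $\lambda\to\infty$. The convergence is uniform on compact sets. It includes first derivatives, as one sees by appending the variational equation.

Let $|B\rangle,|D\rangle=(|R_1\rangle\pm|R_2\rangle)/\sqrt2$. Write $(X,Y,Z)$ for the Bloch vector of the $g,B$ block, with $Z=\rho_{BB}-\rho_{gg}$. Collect $\rho_{DD},\rho_{gD},\rho_{BD}$ into $\zeta\in\mathbb R^5$. Put $\beta=e^{-\gamma T/4}$ and $k=V/(2\gamma)$.

*First half period.* In the frame rotating with $\Delta_0\Pi$, the laser term averages to zero as $\Delta_0\to\infty$. The rotations generated by $\Delta_0$ and $\delta$ are trivial at time $T/2$. The population decays as $e^{-\gamma t}$, so for $\zeta=0$ the result is

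$$
\begin{gathered}
X_1+iY_1=\beta e^{i\varphi}(X+iY),\qquad Z_1=-1+\beta^2(1+Z),\\
\varphi=k(1-\beta^2)(1+Z)-\Delta T/2.
\end{gathered}\tag{7}
$$

*Second half period.* Pass to the frame rotating with the laser term and let $\Omega\to\infty$. The $B$–$D$ coupling proportional to $\delta$ oscillates at frequency $\Omega/\sqrt2$ and averages to zero. Without this coupling, and for $\zeta=0$, the variable $Q=Y+iZ$ obeys

$$
\dot X=-\omega_zY-\tfrac\gamma2X,\qquad 
\dot Q=i\sqrt2\,\Omega Q+\omega_zX-\gamma\big(\tfrac Y2+iZ+i\big),
$$

where $\omega_z=V(1+Z)/2-\Delta-\delta/2$. In the rotating frame, the averaged equations are

$$
\dot X=-\tfrac\gamma2X,\qquad \dot Q=-\big(\tfrac{3\gamma}4+\tfrac{iV}4X\big)Q.
$$

The chosen pulse area contributes a factor $i$. Hence

$$
X'=\beta X_1,\qquad Y'+iZ'=\beta^{3/2}e^{-i\chi}(-Z_1+iY_1),\qquad \chi=k(1-\beta)X_1.\tag{8}
$$

*Dark variables.* Without the $B$–$D$ coupling, the Hamiltonian is block diagonal. Then $\rho_{DD}$ decays at rate $\gamma$. The vector $(\rho_{gD},\rho_{BD})$ undergoes a state-dependent rotation and damping at rate at least $\gamma/2$. Both properties survive averaging. The limiting map thus has $\zeta'=\mathsf L\zeta$, where the matrix $\mathsf L$ depends smoothly on the state and $\|\mathsf L\|\le\beta^2$.

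*Strong damping.* Let $\sigma=k\beta^2=\pm\sqrt b$, and set

$$
X=\beta^2y_1,\qquad Y=\beta^{3/2}+\beta^2y_2,\qquad Z=\sigma\beta^2z,\qquad x=a+b+(1-\beta^2)bz.
$$

The definition of $\Delta_*$ gives $\varphi\equiv x-\pi/2\pmod{2\pi}$. As $\beta\to0$ at fixed $b$, Eqs. (7) and (8) give

$$
Y_1=O(\beta^{5/2}),\qquad Z_1=-1+O(\beta^2),\qquad \chi=\sigma\beta^{1/2}\big[\cos x+O(\beta^{1/2})\big].
$$

It follows that

$$
z'=-\cos x+O(\beta^{1/2}),\qquad y_1',\,y_2'=O(\beta^{1/2}).
$$

These estimates hold in $C^1$ on bounded sets of $(x,y_1,y_2)$. In particular, $x'=f(x)+O(\beta^{1/2})$.

Fix $\beta$ so small that these errors and $\beta^2$ are far below $\varepsilon$. Define $y_3,\dots,y_7$ as a large multiple of $\zeta$, so that the derivatives of $x',y_1',y_2'$ with respect to them are also small. Take $\mathcal Y$ to be the product of the disk $|(y_1,y_2)|\le\varepsilon/2$ with a sufficiently small ball in these five variables.

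The limiting map then satisfies (i) with strict inequalities and sends $y$ into the interior of $\mathcal Y$. It also satisfies (ii), because $\nu=1/2+Az+\rho_{DD}/2$. Choosing $\Omega$ and then $\Delta_0$ large transfers both properties to $\Phi$.

For (iii), freeze $\nu(t)$ along the periodic orbit. As $\Delta_0\to\infty$, the linear evolution over the first half period tends to the evolution without the laser. One integration by parts shows that this is uniform over bounded functions $\nu(t)$. The limit reduces the trace norm of every traceless Hermitian matrix by a factor $O(\beta)$. The channel for a full cycle therefore has only one Hermitian fixed point of unit trace. Every channel fixes some density matrix, so this fixed point is a density matrix.

All these estimates leave room to spare, so they persist for nearby parameters. ∎

### Selection of stable orbits

Two consequences of Lemma 1 will be used.

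First, the two largest singular values of $D\Phi$ have product at most $\theta=2\times10^{-4}$. By submultiplicativity of the second exterior power, the corresponding bound for a product of $p$ such matrices is $\theta^p$.

Second, consider a matrix within $\varepsilon$ of $\mathrm{diag}(\lambda,0)$, with $|\lambda|\ge1/10$. It maps the cone $|v_y|\le|v_x|$ into the cone $|v_y|\le|v_x|/2$. On this cone it multiplies $v_x$ by a factor that has the sign of $\lambda$ and modulus at least $1/20$.

Put $r=1/(8b)$, so that $f'(r)=-f'(-r)>1/10$.

**Lemma 2.** *Let $\mathcal A\subset[0,\pi]$ and $J_0,\dots,J_{p-1}\subset[-b,3b]$ be compact intervals. Suppose that $J_0$ is a translate of $[-r,r]$ by a multiple of $2\pi$, and that $f'\ge1/10$ on every other $J_j$. Then there exist $a\in\mathcal A$ and $u_j\in J_j\times\mathcal Y$, indexed modulo $p$, such that $y_{j+1}=G(u_j)$ and*

$$
\|M^2\|\le1/16,\qquad M=D\Phi(u_{p-1})\cdots D\Phi(u_0).
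$$

*For $j\ge1$, the defect $e_j=F(u_j)-x_{j+1}$ can be positive only if $x_j$ is the left end of $J_j$, and negative only if $x_j$ is the right end. The same holds for $e_0$, with $a$ and $\mathcal A$ in place of $x_j$ and $J_j$.*

*Proof.* Write $[\cdot]_J$ for the nearest-point projection onto $J$. By Brouwer's theorem, the continuous map

$$
\begin{aligned}
y_{j+1}&\mapsto G(u_j), & x_j&\mapsto[x_j-e_j]_{J_j}\quad(j\ge1),\\
a&\mapsto[a-e_0]_{\mathcal A}, & x_0&\mapsto[x_0-\mathrm{tr}\,M]_{J_0}
\end{aligned}
$$

has a fixed point. This gives the statements about the defects.

Suppose that $x_0$ is an endpoint of $J_0$. Then $M$ preserves the cone, so it has an eigenvector in the cone. The eigenvalue $\mu$ has the sign of $f'(x_0)$, and $|\mu|\ge20^{-p}$. Each of the other seven eigenvalues has modulus at most $\theta^p/|\mu|<|\mu|/7$. Thus $\mathrm{tr}\,M$ is negative at the left end of $J_0$ and positive at the right end. Neither end can be fixed, so $\mathrm{tr}\,M=0$.

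Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $M$. Write $M=M_1+M_2$, where $M_1$ has rank one and norm $\sigma_1$, and $M_2$ has rank at most seven and norm $\sigma_2$. Then $|\mathrm{tr}\,M_1|=|\mathrm{tr}\,M_2|\le7\sigma_2$ and $M_1^2=(\mathrm{tr}\,M_1)M_1$. Therefore $\|M^2\|\le10\sigma_1\sigma_2\le10\theta^p\le1/16$. ∎

The next lemma turns such an orbit into a rigid, long-lived response. It is proved in Supplementary Notes 2 and 3.

**Lemma 3.** *Let $u_j$ be a $p$-periodic orbit in the domain of Lemma 1, with $\|M^2\|\le1/16$ and $|\cos x_j-s_j|\le\eta/2$. Suppose that $p$-periodic weights $w_j\in(0,1]$ satisfy*

$$
\|D\Phi^l(u_j)\|\le K_0\,w_{j+l}/w_j\qquad(0\le l\le2p).\tag{9}
$$

*Put $K=64K_0^2$ and $W_i=\sum_{j=0}^{p-1}w_j^i$. Then $s$ is realized with margin $c/(K^2W_1W_{-1})$. The conclusion of Theorem 3 holds with any $N_*\ge CK^4W_1^2W_{-2}$.*

### Proof of Theorem 1

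Call an interval *wide* if it has length $\eta/4$ and lies in $[\eta/4,\pi-\eta/4]$ modulo $2\pi$. On a wide interval $f'\ge b\eta/5$, so its image has length at least $20$.

Let $a$ vary over an interval of length at most 1. The images of a wide interval then share a subinterval of length at least 19. This subinterval contains a $2\pi\mathbb Z$-translate of any given interval of length at most 1, with a margin of 1 on both sides. If that translate is used as the next interval in Lemma 2, the wide step has no defect.

For $1\le j<p$, choose a wide interval whose points are all within $\eta/2$ of $\arccos s_j$. Use the first as $J_1$, and obtain $\mathcal A$ by extending $J_1$ by $\eta/4$ at each end. Translate the remaining intervals successively as above to obtain $J_2,\dots,J_{p-1}$, and finally $J_0$.

On $J_0\times\mathcal Y$ we have $|F-a|\le1/(128b)+\varepsilon<\eta/4$, so $e_0$ also vanishes. Lemma 2 therefore gives a periodic orbit with $|\cos x_j-s_j|\le\eta/2$ and $|a-\arccos s_1|\le3\eta/4$.

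Apply Lemma 3 with $w_j=1$ and $K_0=(b+1)^{2p}$. This proves Theorem 1 and the first case of Theorem 3. ∎

## DATA AND CODE AVAILABILITY

No data were generated, and no code or simulation was used.

## REFERENCES

1. F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).
2. K. Sacha, Phys. Rev. A **91**, 033617 (2015); V. Khemani *et al.*, Phys. Rev. Lett. **116**, 250401 (2016); D. V. Else, B. Bauer and C. Nayak, *ibid.* **117**, 090402 (2016).
3. K. Giergiel *et al.*, Phys. Rev. A **98**, 013613 (2018); P. Matus and K. Sacha, *ibid.* **99**, 033626 (2019).
4. F. M. Surace *et al.*, Phys. Rev. B **99**, 104303 (2019).
5. A. Pizzi, J. Knolle and A. Nunnenkamp, Nat. Commun. **12**, 2341 (2021).
6. G. Giachetti *et al.*, arXiv:2203.16562.
7. F. Machado, Q. Zhuang, N. Y. Yao and M. P. Zaletel, arXiv:2110.00585.
8. F. M. Gambetta *et al.*, Phys. Rev. Lett. **122**, 015701 (2019).
9. X. Wu *et al.*, Nat. Phys. **20**, 1389 (2024).
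10. B. Liu *et al.*, Nat. Commun. **15**, 9730 (2024); arXiv:2402.13657.
11. D. Manchaiah, W. J. Watterson and C. L. Holloway, arXiv:2603.12170; S. Shi *et al.*, arXiv:2607.27999.
12. J. C. Schumann, I. Lesanovsky and P. Solanki, arXiv:2601.09779.
13. F. Carollo and I. Lesanovsky, arXiv:2403.17163.
14. K. Ikeda, Opt. Commun. **30**, 257 (1979).
15. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
16. P. Zgliczyński and M. Gidea, J. Differ. Equ. **202**, 32 (2004).
17. J. A. Yorke and K. T. Alligood, Commun. Math. Phys. **101**, 305 (1985).
18. Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980); K. Kaneko, Prog. Theor. Phys. **68**, 669 (1982); B. R. Hunt and E. Ott, J. Phys. A **30**, 7067 (1997). See also A. J. Homburg and T. Young, arXiv:math/0105249.
19. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer).
20. J. Carrasquilla *et al.*, Phys. Rev. A **104**, 032610 (2021); M. Reh, M. Schmitt and M. Gärttner, Phys. Rev. Lett. **127**, 230501 (2021).
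21. J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).

## SUPPLEMENTARY NOTE 1: Pulse trains

We prove Theorem 2 and the second case of Theorem 3. For $n$ below any fixed $n_0$, both follow from the case already proved, because $p\le n_0q$. We therefore assume that $n$ is large, and set $L=\lfloor n\rfloor-3$.

**The itinerary.** Write $\xi=bx/2$ and $\alpha=ab/2$, and define $\mathcal A$ by $0.249\le\alpha\le0.251$. For $|\xi|\le1$, Lemma 1 gives

$$
\big|\tfrac b2F-\alpha-\xi^2\big|\le10^{-4}.\tag{10}
$$

The same bound holds near each multiple of $2\pi$, with $\xi$ measured from that multiple.

The pulses divide the cycle into $q$ blocks, each of length $\lfloor n\rfloor$ or $\lceil n\rceil$. Assign to each block, in order:

1. one pulse step, in $[\pi-\eta/2,\pi-\eta/4]$;
2. one entry step, in $[-r,r]$ for the first block and in $[r,0.8/b]$ for the others;
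3. channel steps in $I=[r,\eta/2]$, of which there are $L$ in the first block and $L-2$ in the others;
4. between one and four rest steps in $[\eta/4,\eta/2]$, filling the block.

Every interval that follows a pulse step or a rest step is translated as in the proof of Theorem 1. Pulse and rest steps are wide, so they have no defects. Give the first entry step the index 0 and apply Lemma 2. Up to a time shift, $\cos x_j$ is then within $\eta/2$ of the pulse train. It remains to remove the other defects and to verify Eq. (9).

On $I\times\mathcal Y$ we have $F>r$, and we have $F>\eta/2$ whenever $x\ge\eta/8$. Channel steps therefore have no negative defects. An orbit in $I\times\mathcal Y$ stays there until it first reaches $x\ge\eta/4$, which we call its exit.

**The first block.** Suppose that $e_0>0$. Then $\alpha=0.249$, and Eq. (10) gives $\xi_i<1/2$ for $1\le i\le L+1$ by induction. This contradicts $x_{L+1}\ge\eta/4$.

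Hence $x_1\ge F(u_0)>r$, and by induction every channel defect in this block vanishes.

Suppose that $e_0<0$. Then $\alpha=0.251$, and $F-x\ge c$ throughout $I\times\mathcal Y$. For $\xi\le1$ this follows from Eq. (10), and for $\xi\ge1$ from $1-\cos x\ge0.495x^2$. The length $L$ is then bounded by a constant, which is impossible for large $n$.

So $e_0=0$. Iterating Eq. (10) gives

$$
\xi_1<0.26,\qquad \xi_2>0.31,\qquad \xi_4<0.375.
$$

**The other blocks.** Write $u\preceq u'$ if $u'-u$ lies in the cone $v_x\ge|v_y|$. Every average of $D\Phi$ over the convex set $I\times\mathcal Y$ preserves this cone. Thus $\Phi$ preserves the order there, and the smaller of two ordered points cannot exit first. Two points of $I\times\mathcal Y$ are ordered whenever their values of $\xi$ differ by at least $10^{-4}$.

In another block, let $u'_0$ be the entry point and $u'_1,\dots,u'_{L-2}$ the channel points. Suppose that a positive defect occurs, and let $i$ be the last index with one. Then $\xi'_{i+1}<0.26$, so $u'_{i+1}\preceq u_2$. But $u'_{i+1}$ exits within $L-2$ steps, whereas $u_2$ needs $L-1$. This is a contradiction.

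Consequently $u'_1$ exits after exactly $L-2$ steps. Since $u_4$ needs only $L-3$, we must have $\xi'_1<0.38$. A negative entry defect would give $\xi'_1>0.249+0.4^2-10^{-4}>0.4$. All defects therefore vanish.

**Derivative bounds.** In any block, relabel the channel points as $u_1,\dots,u_\ell$, followed by the rest point $u_{\ell+1}$. Put $d_i=u_{i+1}-u_i$ and $w_i=x_{i+1}-x_i$ for $i\le\ell$. Give weight 1 to all steps outside the channels.

Since $\xi_1<0.38$, Eq. (10) gives $w_1\ge0.02/b$. Since $x_\ell<\eta/8$, we have $w_\ell\ge\eta/8$.

Now $d_{i+1}=\bar D_id_i$, where $\bar D_i$ is the average of $D\Phi$ over the segment from $u_i$ to $u_{i+1}$. Every $d_i$ therefore lies in the narrow cone $v_x\ge2|v_y|$. In addition,

$$
\mu_i:=w_{i+1}/w_i\in[1/20,\,b+1],\qquad \sum_iw_i\le\eta/2.
$$

We have $D\Phi(u_i)d_i=d_{i+1}+O(w_i^2)\preceq(1+Cw_i)d_{i+1}$. Multiplying these inequalities gives $D\Phi^{l-i}(u_i)d_i\preceq Cd_l$ for $i\le l\le\ell$. Every vector with $|v|\le w_i/4$ satisfies $-d_i\preceq v\preceq d_i$, so its image lies between $-Cd_l$ and $Cd_l$. Hence

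$$
\|D\Phi^{l-i}(u_i)\|\le Cw_l/w_i.
$$

A segment of length $2p$ consists of $O(q)$ such channel pieces and $O(q)$ single steps whose weights are of order one. This proves Eq. (9) with $K_0=C^q$.

**The smallest weight.** Let $\tau_i=(d_i)_y/w_i$, so that $\mu_i(1,\tau_{i+1})=\bar D_i(1,\tau_i)$. For fixed $\bar D_i$, the map $\tau_i\mapsto\tau_{i+1}$ has Lipschitz constant at most $30\varepsilon$. Also $\|\bar D_{i+1}-\bar D_i\|\le Cw_i$. It follows that

$$
\frac{|\tau_{i+2}-\tau_{i+1}|}{w_{i+1}}\le600\,\varepsilon\,\frac{|\tau_{i+1}-\tau_i|}{w_i}+C.
$$

Since $w_1\ge c$, induction gives $|\tau_{i+1}-\tau_i|\le Cw_i$. Hence $|\mu_{i+1}-\mu_i|\le Cw_i$.

Let $w_{\min}$ be the smallest channel weight. If it occurs at an end of the channel, then $w_{\min}\ge c$. Otherwise it occurs at an index $i$ with $\mu_{i-1}\le1$.

In that case, as long as the subsequent weights stay below $2w_{\min}$, the ratios $\mu$ stay below $1+Cnw_{\min}$. The weights then stay below $w_{\min}\exp(Cn^2w_{\min})$. If $Cn^2w_{\min}<\ln2$, induction gives $w_\ell\le2w_{\min}$, so $w_{\min}\ge\eta/16$. In every case, $w_{\min}\ge c/n^2$.

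Since $p=qn$, we obtain

$$
W_1\le Cq,\qquad W_{-1}\le Cqn^3,\qquad W_{-2}\le Cqn^5.
$$

Lemma 3 now gives the margin $C^{-q}n^{-3}$ and $N_*=C^qn^5$. ∎

## SUPPLEMENTARY NOTE 2: Rigidity

We prove the mean-field part of Lemma 3. Let $v$ be the deviation from the periodic orbit, and let $U(t',t)$ be the linearized propagator. Splitting a long product at multiples of $p$, and using Eq. (9) and $\|M^2\|\le1/16$, gives

$$
\|U(lT,jT)\|\le K\,4^{-(l-j)/p}\,w_l/w_j\qquad(l\ge j).
$$

For $(j-1)T<t\le jT$, set $w=w_j$ and

$$
\omega(t)=\frac1{6T}\left(\frac w{W_1}+\frac{w^{-1}}{W_{-1}}+\frac{w^{-2}}{W_{-2}}\right).
$$

The integral of $\omega$ over one cycle is $1/2$. With $d=\lceil\ln p\rceil+1$, define the $pT$-periodic norm

$$
R(t,v)=\Bigg[\sum_{l:\,lT\ge t}\left(e^{\int_t^{lT}\omega}\,\frac{|U(lT,t)v|}{w_l}\right)^{2d}\Bigg]^{1/(2d)}.
$$

Along the linearized flow, $\dot R=-\omega R$, apart from downward jumps when a term leaves the sum.

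The first term bounds $R$ from below. Summing a geometric series and using $p^{1/(2d)}\le C$ bounds it from above. Differentiating twice and applying Hölder's inequality bounds its Hessian. The results are

$$
\frac{c|v|}w\le R\le\frac{CK|v|}w,\qquad
|\nabla R|\le\frac{CK}w,\qquad
\|\nabla^2R\|\le\frac{CdK^2}{w^2R}.\tag{11}
$$

Under a perturbation of size $\kappa$, the nonlinear equation differs from the linearized one by $O(|v|^2+\kappa)$. Hence

$$
\dot R\le-\omega R+CKwR^2+CK\kappa/w.
$$

Choose

$$
\varrho=\frac{c_1}{KW_1},\qquad \kappa\le\frac{c_2\varrho}{KW_{-1}},
$$

with small constants $c_1,c_2$. The first two terms of $\omega$ then absorb the two errors, so

$$
\dot R\le-\omega R/2\qquad\text{when }\varrho/4\le R\le2\varrho.\tag{12}
$$

The tube $R\le\varrho$ is therefore invariant. For two solutions $v,v'$ inside it,

$$
\frac{d}{dt}R(t,v-v')\le\big[-\omega+CK(w\varrho+\kappa)\big]R(t,v-v')\le-\frac\omega2R(t,v-v').
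$$

If the perturbation is $T$-periodic, the map for one cycle is thus a contraction of the tube. Its unique fixed point attracts every solution in the tube exponentially.

Inside the tube $|v|\le Cc_1$. For small $c_1$, the signal then changes by at most $\eta/8$. Together with Lemma 1(ii), this gives $|S_{j+1}-s_j|\le3\eta/4$. We restart the clock one period later and take $\mathcal U=\{R<\varrho/4\}$ at the new initial time. ∎

## SUPPLEMENTARY NOTE 3: Exact dynamics of $N$ atoms

Choose positive operators $E_1,\dots,E_9$ that sum to the identity and form a basis of the Hermitian $3\times3$ matrices. Use the numbers $\mathrm{tr}(\rho E_i)$ as coordinates for Eq. (2).

Imagine measuring these operators on every atom at a single time $t$, and let $m$ be the vector of observed frequencies. Its distribution is a true probability distribution, and $\mathbb E\,m$ determines the average one-atom state.

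The adjoint one-atom generator maps each $E_i$ to a real linear combination of the $E$'s. The adjoint pair generator does the same for the products $E_i\otimes E_j$. Both annihilate the identity. The outcome probabilities therefore obey a master equation in which one or two outcomes change at a time, with rates that may be negative.

For any test function $\Psi(t,m)$, this gives $\frac d{dt}\mathbb E\Psi=\mathbb E\,\mathcal G\Psi$, where

$$
\mathcal G\Psi=\partial_t\Psi+\sum_\ell r_\ell(t,m)\big[\Psi(t,m+\ell/N)-\Psi(t,m)\big].
$$

Here $|\ell|\le C$ and $\sum_\ell|r_\ell|\le CN$. The drift $\sum_\ell r_\ell\,\ell/N$ equals the perturbed mean-field vector field at $m$, up to $O(1/N)$. The correction arises because the two atoms of a pair are drawn without replacement. We never use the signs of the rates.

Evaluate $R$ at the deviation of $m$ from the periodic orbit, and set

$$
\Psi=\Lambda\big(\lambda N(R-\varrho)\big),\qquad 
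\Lambda(z)=\frac1{1+e^{-z}},\qquad 
\lambda=\frac{c_3\varrho}{K^2W_{-2}}.
$$

Put $\mathcal N=K^2W_{-2}/\varrho^2$ and assume that $N\ge Cd\,\mathcal N$. Since $W_{-2}\ge w^{-2}$, Eq. (11) shows that one jump changes $R$ by at most $\varrho/4$. It changes the argument of $\Lambda$ by at most $C\lambda K/w\le1$.

We have $|\Lambda''|\le\Lambda'$ and $\Lambda'(z+z')\le e^{|z'|}\Lambda'(z)$. In the shell $\varrho/2\le R\le2\varrho$, Taylor's formula and Eqs. (11) and (12) therefore give

$$
\mathcal G\Psi\le\lambda N\Lambda'\left[-\frac{\omega R}2+\frac{CK}{wN}+\frac{CdK^2}{w^2\varrho N}+\frac{C\lambda K^2}{w^2}\right]\le0.
$$

The last inequality uses the third term of $\omega$, a small constant $c_3$, and the assumption on $N$.

Outside the shell, $\Lambda'\le e^{-\lambda N\varrho/2}$, so $\mathcal G\Psi\le CNe^{-cN/\mathcal N}$. The downward jumps of $R$ in time only decrease $\Psi$.

For the initial product state, the outcomes are independent. Hoeffding's inequality bounds the probability that a frequency deviates from its mean by more than $z$ by $2e^{-2Nz^2}$. With Eq. (11), this gives $\mathbb E\Psi(0)\le Ce^{-cN/\mathcal N}$. Integrating in time, we obtain

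$$
\mathbb P(R>\varrho)\le2\,\mathbb E\Psi(t)\le C\,(1+Nt/T)\,e^{-cN/\mathcal N}.\tag{13}
$$

Finally, take $N_*\ge C'\mathcal N$ with a large constant $C'$, and let $N\ge N_*\ln N_*$. Since $\mathcal N\ge p$, the assumption $N\ge Cd\,\mathcal N$ holds. Also $N\le e^{2N/N_*}$. For $t\le Te^{N/N_*}$, the right side of Eq. (13) is therefore at most $Ce^{(3-cC')N/N_*}$.

The signal is a bounded affine function of $m$. For large $C'$, the event $R>\varrho$ thus contributes at most $\eta/8$ to its expectation. Adding this to the error $3\eta/4$ of Supplementary Note 2 proves Eq. (6). Since $\mathcal N=K^4W_1^2W_{-2}/c_1^2$, this completes the proof of Lemma 3. ∎
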